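\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,bm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Nonsymmetric Macdonald polynomials \\ via single-boson traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Wheeler expressed every nonsymmetric Macdonald polynomial as a partition function of coloured paths on a cylinder. We give a short, self-contained proof of their theorem, working with one $t$-boson at a time. When a row is carried around the cylinder, each of its faces contributes a ratio of two monomials. These ratios telescope and produce the Cherednik--Dunkl eigenvalue, so that no formula for the weight of a column is needed. The exchange relation is checked by adjoining the bosons one by one, without an $R$-matrix.
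\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nonsymmetric Macdonald polynomials}

The theory of {\it nonsymmetric Macdonald polynomials} $E_\mu$ goes back to Opdam \cite{Opdam}, Macdonald \cite{Macdonald} and Cherednik \cite{Cherednik}. There is one such polynomial for each composition $\mu \in \mathbb{N}^n$, where $\mathbb{N}=\{0,1,2,\dots\}$. Like Borodin and Wheeler \cite{BW}, we reverse both the parts and the variables, and study
\begin{align*}
f_{\mu}(x_1,\dots,x_n) = E_{(\mu_n,\dots,\mu_1)}(x_n,\dots,x_1;q,t).
\end{align*}
This is the joint eigenfunction of the Cherednik--Dunkl operators $Y_1,\dots,Y_n$ which has eigenvalues $y_1(\mu),\dots,y_n(\mu)$ and contains $x^\mu$ with coefficient $1$; see Section \ref{sec:macdonald}. The main theorem of \cite{BW} identifies $f_\mu$ with a partition function in a coloured vertex model. Our purpose is to give a simpler proof of that theorem, for all $\mu$.

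\subsection{Partition functions on a cylinder}

A row of the vertex model, entered from the left by a path of colour $i$, defines an operator $\CC_i(x)$. A linear form $\langle\cdot\rangle_\mu$ glues the top of a stack of rows to its bottom, and lets the path of colour $i$ leave in column $\mu_i$. For a permutation $\rho$ of $(1,\dots,n)$, put
\begin{align}
\label{Z}
Z^{\rho}_{\mu}(x_1,\dots,x_n)
=
\langle \CC_{\rho_1}(x_1)\cdots \CC_{\rho_n}(x_n)\rangle_\mu .
\end{align}
The row operators are defined in \eqref{row} and the linear form in \eqref{form}. The statements below also involve the Hecke generators $T_r$ of \eqref{hecke} and the explicit product $\Omega_\mu(q,t)$ of \eqref{Omega}.

\subsection{Three properties of the partition functions}

\begin{prop}[Exchange relation]
\label{prop:exchange}
Suppose that $\rho_r<\rho_{r+1}$, and let $\s_r\rho$ be obtained from $\rho$ by interchanging these two entries. Then $T_r^{-1} Z^\rho_\mu = t^{-1} Z^{\s_r\rho}_\mu$.
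\end{prop}

\begin{prop}[Cyclic relation]
\label{prop:cyclic}
For any $\rho$, let $\rho'=(\rho_n,\rho_1,\dots,\rho_{n-1})$. Then
\begin{align*}
Z^\rho_\mu(x_1,\dots,x_{n-1},qx_n)
=
t^{n-2\rho_n+1}\, y_{\rho_n}(\mu)\,
Z^{\rho'}_\mu(x_n,x_1,\dots,x_{n-1}).
\end{align*}
\end{prop}

\begin{prop}[Normalization]
\label{prop:norm}
The coefficient of $x^\mu$ in $Z^{\rm id}_\mu$ is $1/\Omega_\mu(q,t)$.
\end{prop}

The theorem follows from these in a few lines.

\begin{thm}[Borodin--Wheeler]
\label{thm:intro}
For every $\mu\in\mathbb{N}^n$ and $1\leq i\leq n$ one has $Y_i Z^{\rm id}_\mu = y_i(\mu) Z^{\rm id}_\mu$. Moreover, $f_\mu = \Omega_\mu(q,t)\, Z^{\rm id}_\mu$.
\end{thm}

\subsection{One boson at a time}

All four statements, and the plan of deducing the last from the other three, come from \cite{BW}. We change the proofs of the three propositions. The model has one $t$-boson for each colour $i$ and column $j$, and we treat these bosons separately.

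{\bf 1.} Most of the original proof is devoted to the cyclic relation \cite[Sections 4.6--4.9]{BW}. There the windings of the paths are summed to give a product formula for the weight of an arbitrary column, involving three combinatorial statistics. The statistics are then followed as the top row is moved to the bottom. We keep this move, but do not evaluate the weights. The boson $(i,j)$ contributes a twisted trace if $j<\mu_i$, and a single matrix element otherwise. Our main observation is that, on the operators which actually occur, the matrix elements are also cyclic up to a monomial (Proposition \ref{prop:rotate}). As a result, a face of the moving row contributes a ratio $u_{c,j}/u_{d,j+1}$, where $c$ and $d$ are its left and right labels. The product of the ratios telescopes.

{\bf 2.} In \cite{BW} the exchange relation rests on the Yang--Baxter equation for $U_t(\widehat{\mathfrak{sl}}_{n+1})$, which is imported from \cite{BW-spectral}. We derive the relation from the four commutation rules of a single boson.

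{\bf 3.} The normalization comes from one lattice configuration. We show that there is no other by a counting argument, which replaces the nested iteration of \cite[Section 4.10]{BW}.

The only result that we use without proof is the existence of the basis $\{f_\mu\}$, stated in Section \ref{sec:macdonald}.

\subsection{Earlier work}

For weakly increasing $\mu$, a matrix product formula was found by Cantini, de Gier and Wheeler \cite{CdGW}, starting from the exchange and cyclic equations of Kasatani and Takeyama \cite{KT}. The $t$-boson description of the model is taken from \cite{CdGW}, as is the idea of obtaining a cyclic relation from a twisted trace. Remark \ref{rmk:exit} explains why that idea does not apply directly to $\langle\cdot\rangle_\mu$.

The splitting of a face into one-colour pieces (Proposition \ref{prop:factor}) is the {\it monochrome factorization} of Bump and Naprienko \cite{BN}, modelled on that of Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG}. Both papers use it to prove a Yang--Baxter equation, and a related induction on the rank appears in \cite{CdGW}. Encoding the action of a Hecke generator by the symmetry of two polynomials is a device of Haglund, Haiman and Loehr \cite[Section 4]{HHL}. Combining these two ideas lets us dispense with $R$-matrices.

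The column formula of \cite{BW} has a second use in that paper, namely to match the partition function with the combinatorial formula of \cite{HHL}. We do not revisit this application. A fermionic counterpart of Theorem \ref{thm:intro} can be found in \cite{ABW}.

\section{Nonsymmetric Macdonald polynomials}
\label{sec:macdonald}

Let $q,t$ be indeterminates, and let $\s_r$ act on polynomials by interchanging $x_r$ and $x_{r+1}$. For $1\leq r<n$, the Hecke generators and their inverses are
\begin{align}
\label{hecke}
T_r = t-\frac{x_r-tx_{r+1}}{x_r-x_{r+1}}(1-\s_r),
\qquad
t\,T_r^{-1} = 1-\frac{x_r-tx_{r+1}}{x_r-x_{r+1}}(1-\s_r).
\end{align}
Writing $(\omega h)(x_1,\dots,x_n)=h(x_2,\dots,x_n,qx_1)$, the {\it Cherednik--Dunkl operators} are
\begin{align}
\label{Y}
Y_i = T_{i-1}\cdots T_1\,\omega\,T_{n-1}^{-1}\cdots T_i^{-1},
\qquad 1\leq i\leq n.
\end{align}
For $\mu\in\mathbb{N}^n$ put $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$ and
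\begin{align}
\label{eigenvalue}
y_i(\mu)=q^{\mu_i}t^{\eta_i+i-1},
\qquad
\eta_i=-\#\{\ell<i:\mu_\ell>\mu_i\}-\#\{\ell>i:\mu_\ell\geq\mu_i\}.
\end{align}
By \cite{Cherednik,Macdonald}, the space $\mathbb{Q}(q,t)[x_1,\dots,x_n]$ has a basis $\{f_\mu\}_{\mu\in\mathbb{N}^n}$ such that
\begin{align}
\label{definition}
Y_i f_\mu = y_i(\mu) f_\mu \quad (1\leq i\leq n),
\qquad
{\rm Coeff}[f_\mu;x^\mu]=1.
\end{align}
These are the nonsymmetric Macdonald polynomials, in the conventions of \cite{MN} with the variables and the parts reversed.

We extend scalars to the field $\mathbb{F}=\mathbb{Q}(t)((q))$. The powers of $q$ in $y_1(\mu),\dots,y_n(\mu)$ determine $\mu$. Expanding in the basis, we therefore see that any polynomial over $\mathbb{F}$ which satisfies \eqref{definition} is equal to $f_\mu$.

\section{The vertex model in terms of $t$-bosons}

\subsection{The $L$-matrix}

Let $F$ be the vector space over $\mathbb{Q}(t)$ with basis $\ket{m}$, $m\in\mathbb{N}$, and let $\bra{m}$ be the coordinate functionals. A {\it $t$-boson} is the triple of operators
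\begin{align*}
a\ket{m}=\ket{m-1},
\qquad
b\ket{m}=(1-t^{m+1})\ket{m+1},
\qquad
k\ket{m}=t^m\ket{m},
\end{align*}
where $\ket{-1}=0$. They satisfy
\begin{align}
\label{boson}
ba=1-k,\qquad ab=1-tk,\qquad ak=tka,\qquad kb=tbk.
\end{align}

A face of the model has labels $c,d\in\{0,1,\dots,n\}$ on its left and right edges, and labels $\bm{I},\bm{K}\in\mathbb{N}^n$ on its bottom and top edges. We call $1,\dots,n$ {\it colours}. Let $\bm{e}_1,\dots,\bm{e}_n$ be the unit vectors and $\bm{e}_0=0$. The weight of the face in \cite{BW} is zero unless $\bm{I}+\bm{e}_c=\bm{K}+\bm{e}_d$, in which case it is
\begin{align*}
\bra{\bm{I}}L_{c,d}(x)\ket{\bm{K}}
=
\begin{cases}
1, & d=0,\\
x\,t^{I_{d+1}+\cdots+I_n}, & c=d\geq 1,\\
x\,(1-t^{I_d})\,t^{I_{d+1}+\cdots+I_n}, & c<d,\\
0, & c>d\geq 1.
\end{cases}
\end{align*}
This defines an $(n+1)\times(n+1)$ matrix $L(x)$ of operators on $F^{\otimes n}$. Call the pair $(c,d)$ {\it forbidden} if $c>d\geq1$. For all other pairs the weights say that
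\begin{align}
\label{letters}
L_{c,d}(x)=x^{\bm{1}(d\geq1)}\, z_1(c,d)\otimes\cdots\otimes z_n(c,d),
\qquad
z_i(c,d)=
\begin{cases}
a, & c=i\neq d,\\
b, & d=i\neq c,\\
k, & 1\leq d<i,\\
1, & \text{otherwise}.
\end{cases}
\end{align}
The first and third cases cannot overlap, since $(c,d)$ is not forbidden.

Write $a_r,b_r,k_r$ for the boson acting in the $r$-th factor of $F^{\otimes n}$. For $1\leq r\leq n$, let $M_r(x)$ be the matrix which sends a column vector $A=(A_0,\dots,A_n)^{\sf T}$ to the vector $A'$ with entries
\begin{align}
\label{M}
\begin{aligned}
A'_0&=A_0+x\,b_rA_r, &\qquad A'_c&=k_rA_c && (0<c<r),\\
A'_r&=a_rA_0+xA_r, &\qquad A'_d&=A_d && (r<d\leq n).
\end{aligned}
\end{align}

\begin{prop}
\label{prop:factor}
One has $L(x)=M_1(x)\cdots M_n(x)$.
\end{prop}

\begin{proof}
The $(c,d)$ entry of the product is a sum over chains of indices leading from $c$ to $d$, and the only changes of index allowed by $M_r$ are $r\to0$ and $0\to r$. If $c=d$, the chain is therefore constant. If $c\neq d$, it must drop to $0$ at $M_c$ (when $c\geq1$) and then rise to $d$ at $M_d$ (when $d\geq1$), which is impossible precisely for forbidden pairs. The drop contributes $a_c$. When $d\geq 1$, the matrix $M_d$ contributes $xb_d$ for a rise and $x$ for a constant chain, and the later matrices contribute $k_{d+1}\cdots k_n$. All other factors are $1$, in agreement with \eqref{letters}.
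\end{proof}

\subsection{Row operators}

Fix $N\geq0$. Take one copy of $F^{\otimes n}$ for each column $j=0,\dots,N$, and let $L^{(j)}(x)$ act in the $j$-th copy. The {\it row operators} on the tensor product of these copies are the matrix entries
\begin{align}
\label{row}
\CC_c(x)=\big(L^{(0)}(x)L^{(1)}(x)\cdots L^{(N)}(x)\big)_{c,0},
\qquad 0\leq c\leq n.
\end{align}
The rest of this section is occupied by the proof of the following identity.

\begin{prop}
\label{prop:CC}
If $c<d$ and $1\leq r<n$, then
$t\,T_r^{-1}\big(\CC_c(x_r)\CC_d(x_{r+1})\big)=\CC_d(x_r)\CC_c(x_{r+1})$.
\end{prop}

\subsection{Balanced pairs}

Consider polynomials in two commuting variables $x,y$ whose coefficients are operators.

\begin{defn}
A pair $(P,Q)$ of such polynomials is {\it balanced} if both $tP+Q$ and $yP+xQ$ are symmetric in $x,y$.
\end{defn}

Let a bar denote the interchange of $x$ and $y$. Eliminating $\bar{Q}$ from $tP+Q=t\bar P+\bar Q$ and $yP+xQ=x\bar P+y\bar Q$, we find that a balanced pair satisfies
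\begin{align}
\label{balanced-hecke}
Q=P-\frac{x-ty}{x-y}(P-\bar P).
\end{align}
Balanced pairs can be added, multiplied by $xy$, and multiplied on the left by constant operators. A pair $(S,S)$ is balanced if and only if $S$ is symmetric. The map
\begin{align*}
\Phi(P,Q)=(xQ,\;tyP)
\end{align*}
also preserves balanced pairs, since the two combinations to be tested for $\Phi(P,Q)$ are $t(yP+xQ)$ and $xy(tP+Q)$.

\subsection{Adjoining one boson}

For operator-valued polynomials $A,B$ in one variable, put
\begin{align*}
\pi(A,B)=\big(A(x)B(y),\;B(x)A(y)\big).
\end{align*}
We write $xA$ for the polynomial $x\mapsto xA(x)$, so that $\pi(xA,B)=\big(xA(x)B(y),\;yB(x)A(y)\big)$.

\begin{defn}
Let $0\leq r\leq n$. A vector $(A_0,\dots,A_n)^{\sf T}$ of operator-valued polynomials is {\it $r$-balanced} if, for all $0\leq c\leq d\leq n$, the following pair is balanced:
\begin{align*}
\pi(xA_c,A_d)\quad\text{if}\ \ 1\leq c\leq r<d,
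\qquad\qquad
\pi(A_c,A_d)\quad\text{otherwise}.
\end{align*}
\end{defn}

The first alternative does not occur for $r=0$ or $r=n$. Thus $0$-balanced and $n$-balanced mean the same thing.

\begin{prop}
\label{prop:step}
Let $1\leq r\leq n$, and let $A$ be an $r$-balanced vector whose entries commute with $a_r,b_r,k_r$. Then $A'=M_rA$ is $(r-1)$-balanced.
\end{prop}

\begin{proof}
We omit the subscript of the boson. For two indices outside $\{0,r\}$, the pair to be tested is the old one multiplied by a power of $k$.

Suppose that exactly one index lies in $\{0,r\}$. Call the other one $c$ if it is less than $r$, and $d$ if it is greater. From \eqref{M} and the relations $kb=tbk$, $ak=tka$, the pairs to be tested are
\begin{align*}
\pi(A'_0,A'_d)&=\pi(A_0,A_d)+b\,\pi(xA_r,A_d),\\
\pi(A'_r,A'_d)&=a\,\pi(A_0,A_d)+\pi(xA_r,A_d),\\
\pi(A'_0,A'_c)&=k\,\pi(A_0,A_c)+bk\,\Phi\big(\pi(A_c,A_r)\big),\\
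\pi(xA'_c,A'_r)&=ka\,\Phi\big(\pi(A_0,A_c)\big)+xy\,k\,\pi(A_c,A_r).
\end{align*}
Every term on the right is balanced.

Finally, suppose that both indices lie in $\{0,r\}$. By hypothesis,
\begin{align*}
U=A_0(x)A_0(y),
\qquad
V=yA_0(x)A_r(y)+xA_r(x)A_0(y),
\qquad
W=xy\,A_r(x)A_r(y)
\end{align*}
are symmetric. Hence so are $A'_0(x)A'_0(y)=U+bV+b^2W$ and $A'_r(x)A'_r(y)=a^2U+aV+W$, as well as $S=aU+V+bW$. The relations $ba=1-k$, $ab=1-tk$ give
\begin{align*}
\pi(A'_0,A'_r)=(S,S)-k\,\Phi\big(\pi(A_0,A_r)\big),
\end{align*}
which is balanced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CC}]
The vector $(1,0,\dots,0)^{\sf T}$ is $n$-balanced. By Proposition \ref{prop:factor}, we obtain $(\CC_0,\dots,\CC_n)^{\sf T}$ from it by applying $M_n,M_{n-1},\dots,M_1$ for column $N$, then for column $N-1$, and so on. Each matrix involves a new boson, so Proposition \ref{prop:step} applies at every step. After each column the vector is $0$-balanced, and hence $n$-balanced again. Thus $\pi(\CC_c,\CC_d)$ is balanced for $c<d$. In view of \eqref{hecke}, equation \eqref{balanced-hecke} with $(x,y)=(x_r,x_{r+1})$ is the claim.
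\end{proof}

\section{Proof of the partition function formula}

\subsection{The matrix product formula}

Fix $\mu\in\mathbb{N}^n$ and take $N=\max_i\mu_i$. Throughout this section, $i$ ranges over the colours $1,\dots,n$ and $j$ over the columns $0,\dots,N$, unless stated otherwise. The parameters of \cite{BW} are
\begin{align}
\label{v}
v_{i,j}=q^{\mu_i-j}t^{\gamma_{i,j}}\bm{1}(\mu_i>j),
\qquad
\gamma_{i,j}=-\#\{\ell<i:\mu_\ell>\mu_i\}+\#\{\ell>i:j\leq\mu_\ell<\mu_i\}.
\end{align}
The space on which the row operators act has one factor $F$ for each pair $(i,j)$, so its basis vectors are indexed by arrays $(m_{i,j})$ of nonnegative integers. The linear form is
\begin{align}
\label{form}
\langle X\rangle_\mu
=
\sum_{(m_{i,j})}\ \prod_{i,j}v_{i,j}^{m_{i,j}}\
\big\langle (m_{i,j})\big|\,X\,\big|(m_{i,j}+\bm{1}(\mu_i=j))\big\rangle,
\end{align}
with $0^0=1$. Each $v_{i,j}$ is divisible by $q$, so the sum makes sense as a power series in $q$, and the partition functions \eqref{Z} are polynomials over $\mathbb{F}$. Lastly, put
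\begin{align}
\label{Omega}
\Omega_\mu(q,t)&=\prod_{i=1}^n\prod_{j=0}^{\mu_i-1}\big(1-q^{\mu_i-j}t^{\alpha_{i,j}}\big),
\\
\nonumber
\alpha_{i,j}&=\#\{\ell<i:\mu_\ell=\mu_i\}+\#\{\ell\neq i:j<\mu_\ell<\mu_i\}+\#\{\ell>i:\mu_\ell=j\}.
\end{align}
With every term now defined, we restate Theorem \ref{thm:intro}; it comprises Theorems 1.3 and 4.2 of \cite{BW}.

\begin{thm}
\label{thm:main}
For every $\mu\in\mathbb{N}^n$, the polynomial $Z^{\rm id}_\mu$ is an eigenfunction of each $Y_i$ with eigenvalue $y_i(\mu)$, and
\begin{align*}
f_\mu(x_1,\dots,x_n)=\Omega_\mu(q,t)\,\langle\CC_1(x_1)\cdots\CC_n(x_n)\rangle_\mu .
\end{align*}
\end{thm}

Proposition \ref{prop:exchange} is already available: multiply the identity of Proposition \ref{prop:CC} by the other row operators, which do not involve $x_r$ or $x_{r+1}$, and apply $\langle\cdot\rangle_\mu$. We prove Propositions \ref{prop:cyclic} and \ref{prop:norm} in Sections \ref{ssec:words}--\ref{ssec:norm}, and the theorem in Section \ref{ssec:end}.

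\subsection{Configurations and their words}
\label{ssec:words}

On a tensor product of one-boson operators the form \eqref{form} factorizes:
\begin{align}
\label{tau}
\Big\langle\bigotimes_{i,j}w_{i,j}\Big\rangle_\mu=\prod_{i,j}\tau_{i,j}(w_{i,j}),
\qquad
\tau_{i,j}(w)=
\begin{cases}
\sum_{m\geq0}v_{i,j}^m\bra{m}w\ket{m}, & j<\mu_i,\\
\bra{0}w\ket{1}, & j=\mu_i,\\
\bra{0}w\ket{0}, & j>\mu_i.
\end{cases}
\end{align}

\begin{rmk}
If $w$ is a word in $a,b,k$, then either its diagonal entries vanish or \eqref{boson} reduces it to a polynomial in $k$. The sum in \eqref{tau} is then a finite combination of geometric series. Hence our formal reading of \eqref{form} gives the same rational functions as the reading in \cite{BW}, where the $v_{i,j}$ are small and the series converge.
\end{rmk}

A {\it configuration} with boundary $\rho$ is an array $\xi=(\xi_{r,j})$ of labels in $\{0,\dots,n\}$, where $1\leq r\leq n$ and $0\leq j\leq N+1$, such that $\xi_{r,0}=\rho_r$, $\xi_{r,N+1}=0$, and no pair $(\xi_{r,j},\xi_{r,j+1})$ is forbidden. Rows $r$ are numbered from the bottom. We call $(\xi_{1,j},\dots,\xi_{n,j})$ the {\it $j$-th line}, so that column $j$ lies between lines $j$ and $j+1$. Expanding the matrix products \eqref{row} by means of \eqref{letters} gives
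\begin{align}
\label{expansion}
Z^\rho_\mu=\sum_{\xi}\ \prod_{r=1}^n x_r^{\#\{j\geq1\,:\,\xi_{r,j}\neq0\}}\ \prod_{i,j}\tau_{i,j}(w_{i,j}),
\qquad
w_{i,j}=z_i(\xi_{1,j},\xi_{1,j+1})\cdots z_i(\xi_{n,j},\xi_{n,j+1}).
\end{align}
Each $w_{i,j}$ is a word in the letters $1,a,b,k$, with one letter from each row.

By \eqref{tau}, $\tau_{i,j}(w_{i,j})$ vanishes unless the number of $a$'s in $w_{i,j}$ minus the number of $b$'s equals $\bm{1}(j=\mu_i)$. By \eqref{letters}, this difference is the multiplicity of $i$ on line $j$ minus its multiplicity on line $j+1$. We may therefore restrict \eqref{expansion} to {\it legal} configurations, in which each colour $i$ occurs exactly once on each of the lines $0,\dots,\mu_i$, and on no other line. For a legal configuration, \eqref{letters} shows the following.

\smallskip
{\bf W1.} The number of $k$'s in $w_{i,j}$ is the number of colours less than $i$ on line $j+1$, namely
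\begin{align*}
p_{i,j}=\#\{\ell<i:\mu_\ell>j\}.
\end{align*}

{\bf W2.} If $j=\mu_i$, then $w_{i,j}$ contains one $a$ and no $b$. If $j>\mu_i$, it contains neither letter.

\subsection{Rotating a word}

We remove the indicator from \eqref{v} and define
\begin{align*}
u_{i,j}=q^{\mu_i-j}t^{\gamma_{i,j}}\quad(0\leq j\leq\mu_i),
\qquad\qquad
u_{0,j}=1\quad(0\leq j\leq N+1).
\end{align*}
Thus $u_{i,j}=v_{i,j}$ for $j<\mu_i$. The definition of $\gamma_{i,j}$ gives
\begin{align}
\label{u}
u_{i,\mu_i}=t^{-p_{i,\mu_i}},
\qquad\qquad
u_{i,j}=q\,t^{\#\{\ell>i\,:\,\mu_\ell=j\}}\,u_{i,j+1}\quad(j<\mu_i).
\end{align}

\begin{prop}
\label{prop:rotate}
In a legal configuration, write $w_{i,j}=wz$, where $z$ is the letter from the top row. Then $\tau_{i,j}(wz)=\chi_{i,j}(z)\,\tau_{i,j}(zw)$, where
\begin{align*}
\chi_{i,j}(1)=1,
\qquad
\chi_{i,j}(a)=u_{i,j},
\qquad
\chi_{i,j}(b)=u_{i,j}^{-1},
\qquad
\chi_{i,j}(k)=t^{\bm{1}(j=\mu_i)}.
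\end{align*}
\end{prop}

\begin{proof}
Let $j<\mu_i$ and $v=v_{i,j}=u_{i,j}$. Then
\begin{align*}
\tau_{i,j}(wz)=\sum_{m,m'}v^{m}\bra{m}w\ket{m'}\bra{m'}z\ket{m},
\qquad
\tau_{i,j}(zw)=\sum_{m,m'}v^{m'}\bra{m}w\ket{m'}\bra{m'}z\ket{m}.
\end{align*}
In every nonzero term, $m-m'$ equals $1$ if $z=a$, equals $-1$ if $z=b$, and equals $0$ otherwise. This gives the claim.

Let $j=\mu_i$. By {\bf W1} and {\bf W2}, both $wz$ and $zw$ have the form $k^{p-s}ak^{s}$ with $p=p_{i,j}$, and $\bra{0}k^{p-s}ak^s\ket{1}=t^s$. Moving a final $k$ to the front lowers $s$ by one, which gives the factor $t$. Moving a final $a$ to the front raises $s$ from $0$ to $p$, which gives the factor $t^{-p}=u_{i,j}$.

Let $j>\mu_i$. By {\bf W2}, both words are powers of $k$, and both sides equal $1$.
\end{proof}

\begin{rmk}
\label{rmk:exit}
In \cite{CdGW}, cyclicity comes from a twist operator that commutes with the boson operators up to scalars. For $j=\mu_i$ our twist is $D=\ket{1}\bra{0}$, and $aD=\ket{0}\bra{0}$ is not proportional to $Da=\ket{1}\bra{1}$. The proposition holds nonetheless because, by {\bf W1}, the number of $k$'s is the same in all legal configurations.
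\end{rmk}

\subsection{The cyclic relation}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
Moving the top row to the bottom is a bijection from legal configurations with boundary $\rho$ to those with boundary $\rho'$. It moves the last letter of every word to the front. We compare the term of $\xi$ in $Z^\rho_\mu(x_1,\dots,x_{n-1},qx_n)$ with the term of its image in $Z^{\rho'}_\mu(x_n,x_1,\dots,x_{n-1})$.

Let $(c,d)=(\xi_{n,j},\xi_{n,j+1})$ be the labels of the top face in column $j$. By Proposition \ref{prop:rotate}, the first term equals the second multiplied by the product over $j$ of
\begin{align}
\label{gauge}
q^{\bm{1}(d\geq1)}\prod_{i=1}^n\chi_{i,j}\big(z_i(c,d)\big)
=
\frac{u_{c,j}}{u_{d,j}}\,\Big(q\,t^{\#\{i>d\,:\,\mu_i=j\}}\Big)^{\bm{1}(d\geq1)}
=
\frac{u_{c,j}}{u_{d,j+1}}.
\end{align}
Here the power of $q$ comes from the argument $qx_n$, the ratio $u_{c,j}/u_{d,j}$ from the letters $a$ and $b$, and the power of $t$ from the letters $k$. The last equality is trivial if $d=0$. If $d\geq1$ it is \eqref{u}, which applies because the colour $d$ occurs on line $j+1$, so that $j<\mu_d$.

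The product of \eqref{gauge} over $0\leq j\leq N$ telescopes to $u_{\rho_n,0}/u_{0,N+1}=u_{\rho_n,0}$, which does not depend on $\xi$. Finally, \eqref{eigenvalue} and \eqref{v} give $\gamma_{i,0}=\eta_i+n-i$, whence $u_{i,0}=t^{n-2i+1}y_i(\mu)$.
\end{proof}

\begin{ex}
Take $\mu=(2,0)$ and $\rho=(1,2)$, so that $v_{1,0}=q^2t$, $v_{1,1}=q$ and $\Omega_\mu=(1-q^2t)(1-q)$. There are two legal configurations, written here with row $1$ at the bottom:
\begin{align*}
\begin{pmatrix}2&0&0&0\\1&1&1&0\end{pmatrix},
\qquad
\begin{pmatrix}2&0&1&0\\1&1&0&0\end{pmatrix}.
\end{align*}
They give the two terms of $\Omega_\mu Z^{\rm id}_\mu=x_1^2+\frac{1-t}{1-qt}\,x_1x_2$. When the rows of the second are rotated, only two factors change: $\tau_{2,0}(ka)=t^{-1}\tau_{2,0}(ak)$ and $\tau_{1,1}(ab)=q^{-1}\tau_{1,1}(ba)$. The shift of $x_2$ cancels $q^{-1}$, leaving $t^{-1}=u_{2,0}$.
\end{ex}

\subsection{The coefficient of $x^\mu$}
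\label{ssec:norm}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Let $\xi$ be a legal configuration with boundary ${\rm id}$ whose monomial in \eqref{expansion} is $x^\mu$. We first locate its nonzero labels, by the count familiar from the Gale--Ryser theorem. For $J\leq N$, the lines $1,\dots,J$ carry $\sum_r\min(\mu_r,J)$ nonzero labels in total. Row $r$ contains at most $\min(\mu_r,J)$ of them, and hence exactly that many. As this holds for all $J$, we have $\xi_{r,j}\neq0$ if and only if $j\leq\mu_r$.

It follows that $r\mapsto\xi_{r,j}$ is a permutation of the set $\{r:\mu_r\geq j\}$. There are no forbidden pairs, so $r=\xi_{r,0}\leq\xi_{r,1}\leq\cdots\leq\xi_{r,j}$ on this set, and the permutation is the identity. Thus $\xi_{r,j}=r\cdot\bm{1}(j\leq\mu_r)$. Conversely, this array is a legal configuration with monomial $x^\mu$.

In this configuration the $k$'s of $w_{i,j}$ come from rows below row $i$. Hence $w_{i,j}=k^{p_{i,j}}a$ for $j=\mu_i$, and $w_{i,j}=k^{p_{i,j}}$ otherwise. By \eqref{tau}, the factor $\tau_{i,j}(w_{i,j})$ equals $1$ for $j\geq\mu_i$, and $1/(1-v_{i,j}t^{p_{i,j}})$ for $j<\mu_i$. In the latter case
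\begin{align*}
\gamma_{i,j}+p_{i,j}=\#\{\ell<i:j<\mu_\ell\leq\mu_i\}+\#\{\ell>i:j\leq\mu_\ell<\mu_i\}=\alpha_{i,j},
\end{align*}
so the product of all the factors is $1/\Omega_\mu(q,t)$.
\end{proof}

\subsection{Conclusion of the proof}
\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $i$. Let $\rho$ and $\rho'$ be obtained from $(1,\dots,n)$ by moving the entry $i$ to the last and to the first position, respectively. Either move is a sequence of interchanges of increasing neighbours, so Proposition \ref{prop:exchange} gives
\begin{align*}
T_{n-1}^{-1}\cdots T_i^{-1}Z^{\rm id}_\mu=t^{i-n}Z^{\rho}_\mu,
\qquad
T_1^{-1}\cdots T_{i-1}^{-1}Z^{\rm id}_\mu=t^{1-i}Z^{\rho'}_\mu.
\end{align*}
After renaming the variables, Proposition \ref{prop:cyclic} reads $\omega Z^\rho_\mu=t^{n-2i+1}y_i(\mu)Z^{\rho'}_\mu$. Therefore, by \eqref{Y},
\begin{align*}
Y_iZ^{\rm id}_\mu
=t^{i-n}\,T_{i-1}\cdots T_1\,\omega Z^\rho_\mu
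=y_i(\mu)\,T_{i-1}\cdots T_1\big(t^{1-i}Z^{\rho'}_\mu\big)
=y_i(\mu)\,Z^{\rm id}_\mu .
\end{align*}
Together with Proposition \ref{prop:norm}, this shows that $\Omega_\mu(q,t)Z^{\rm id}_\mu$ satisfies \eqref{definition}. It is therefore equal to $f_\mu$.
\end{proof}

\end{document}
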